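# The Price of Arbitrary Expirations: Reductions, Smooth Histograms, and Greedy Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

In the expiration streaming model of Blank et al., every item announces on arrival when it will stop being active. In a sliding window, items expire in their order of arrival. Blank et al. asked which problems become harder when this order is arbitrary, and by how much.

Our main result is a reduction from arbitrary expirations to sliding windows that applies to *every monotone function* of the active items. Over a time horizon $T$, a deterministic $\alpha$-approximation using $S$ bits becomes an $\alpha^{3h+1}$-approximation using roughly $hT^{1/h}S^2$ bits, for a parameter $h$. Deterministic approximation schemes therefore have polynomially related space complexity in the two models. The exponent of $\alpha$ is optimal up to a constant factor, even against randomized algorithms. For exact computation, we give a reduction that needs neither monotonicity nor determinism.

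Our second set of results starts from insertion-only algorithms. We extend the smooth-histogram framework of Braverman and Ostrovsky to arbitrary expirations, without assuming that sketches can be merged. For monotone subadditive functions, the optimal loss at polylogarithmic overhead is $\Theta(\log T/\log\log T)$, and interval selection attains it. Threshold-greedy algorithms lose only a constant factor, which gives constant-factor approximations for submodular maximization and matching in space nearly linear in the solution size.

## 1 Introduction

Sliding windows [DGIM02] are the standard model for streams whose items are relevant for a limited time. They come with general tools: smooth histograms [BO07] and almost-smooth histograms [KR22] turn whole classes of insertion-only algorithms into sliding-window algorithms. These tools rely on the active items forming a suffix of the stream.

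Blank et al. [BCH+25] proposed the *expiration model*, in which each item carries its own expiration time. They gave separate algorithms for counting, sampling, diameter, and $k$-center, and asked which problems need more space in this model and which only need a better algorithm. They knew of no separation from the case where items expire in arrival order, and they remarked that the histogram framework does not appear to extend. We address these questions for general classes of functions.

We use the following formal model. A stream has at most $n$ items, with at most one arriving per time step. Insertions and queries occur at times in $[T]$, and $n\le T$ are known. An item $x$ consists of a data point and an expiration time $E(x)\in\mathbb N\cup\{\infty\}$. Let $X_t$ be the set of items inserted so far with $E(x)>t$. A query at time $t$ concerns the *active* set $X_t$. Expirations are *consistent* if they are non-decreasing along the stream. In a *sliding window of length $w$*, every item is active for exactly $w$ steps. Blank steps, in which nothing arrives, are allowed throughout.

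A *function* $f$ is defined on finite multisets of data points. We identify a set of items with its multiset of data points and write $+$ for multiset sum. We call $f$ *monotone* if $0\le f(X)\le f(X+C)$ for all $X,C$, and *subadditive* if $f(X+C)\le f(X)+f(C)$. An *$\alpha$-approximation* reports a value in $[f(X_t)/\alpha,f(X_t)]$. Unless stated otherwise, a randomized algorithm succeeds with probability $2/3$ on each fixed stream and query. Space is the memory retained between steps, and $h$ is an integer with $1\le h\le\lceil\log_2T\rceil$.

### 1.1 Results

**A General Reduction.** Our main theorem, proved in Section 3, assumes nothing about how the sliding-window algorithm works.

**Theorem 1.1.** *Let $f$ be monotone, and suppose it has a deterministic $\alpha$-approximation for sliding windows of length $3n$ that uses $S\ge1$ bits. Then for every $h$, it has a deterministic $\alpha^{3h+1}$-approximation under arbitrary expirations that uses $O(hT^{1/h}S(S+\log T))$ bits.*

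For $\varepsilon\le1$, take $h=\lceil\log_2T\rceil$ and $\alpha=1+\varepsilon/(8h)$. The result is a $(1+\varepsilon)$-approximation using $O(S(S+\log T)\log T)$ bits. Thus, for $T=\mathrm{poly}(n)$, *the same monotone functions have deterministic approximation schemes in space $\mathrm{poly}(1/\varepsilon,\log n)$ in both models*. For exact computation we can say more.

**Theorem 1.2.** *Let $f$ be any function that a randomized algorithm computes exactly over sliding windows of length $3n$ using $S\ge1$ bits. Then a deterministic algorithm computes $f$ exactly under arbitrary expirations while storing $O(S)$ items.*

For a fixed approximation factor, the loss in Theorem 1.1 is necessary. We prove the following in Section 5.

**Theorem 1.3.** *Let $\alpha>1$ and $T=2B^h$, for integers $B\ge3$ and $h\ge2$. Some monotone function has a deterministic $\alpha$-approximation using $O(h\log T)$ bits under consistent expirations, yet under arbitrary expirations every randomized algorithm with factor less than $\alpha^{h-1}$ needs $\Omega(T^{1/h}/h^2)$ bits.*

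In polylogarithmic space, a factor of $2$ can therefore degrade to $T^{\Theta(1/\log\log T)}$, and for deterministic algorithms it degrades no further.

**Smooth and Subadditive Functions.** Following [BO07], a monotone $f$ is *$(\varepsilon,\beta)$-smooth*, for $0<\beta\le\varepsilon<1$, if
$$f(L)\ge(1-\beta)f(L+A)\quad\Longrightarrow\quad f(L+C)\ge(1-\varepsilon)f(L+A+C)\ \text{ for all }C.$$
The next two algorithms, given in Section 4, use a randomized insertion-only algorithm as a black box. They only update, query, and copy its state. We assume that the nonzero values of $f$ on at most $n$ items lie in $[1,\Delta]$, with $\Delta\ge2$.

**Theorem 1.4.** *Let $f$ be $(\varepsilon/(2\lceil\log_2T\rceil),\beta)$-smooth, with a randomized insertion-only $(1+\beta/4)$-approximation using $S$ bits. Then $f$ can be estimated with relative error $\varepsilon$ under arbitrary expirations using $O(\beta^{-1}S\log\Delta\log^3T)$ bits.*

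**Theorem 1.5.** *Let $f$ be monotone and subadditive, with a randomized insertion-only $\alpha$-approximation using $S$ bits. For every $h$, it has a randomized $3\alpha^3h$-approximation under arbitrary expirations using $O(h^2T^{1/h}S\log\Delta\log T)$ bits.*

The factor $h$ is needed even for a classical problem. *Interval selection* asks for the largest number of pairwise disjoint active intervals. This function is monotone and subadditive. For endpoints in $[T]$, it has an $O(1)$-approximation in $\mathrm{polylog}(T)$ space in insertion-only streams [CP15], and hence in sliding windows [KR22].

**Theorem 1.6.** *For $T=2B^h$ as in Theorem 1.3, approximating interval selection within a factor less than $h$ under arbitrary expirations requires $\Omega(T^{1/h}/h^2)$ bits, even with randomization. The optimal factor in $\mathrm{polylog}(T)$ space is $\Theta(\log T/\log\log T)$.*

**Greedy Algorithms.** Two other well-studied subadditive problems avoid this loss. We prove the following in Section 6, without optimizing the constants.

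**Theorem 1.7.** *Under arbitrary expirations, deterministic polynomial-time algorithms maintain $O(1)$-approximate solutions for:*

1. *maximizing a monotone submodular function $F$ over sets of at most $k$ active items, storing $O(k\log^2T\log(k\Delta))$ items, where $F$ is given by a value oracle, $F(\emptyset)=0$, and singleton values lie in $[1,\Delta]$;*
2. *maximum matching on a vertex set $V$, storing $O(|V|\log^2T)$ edges.*

| problem class | sliding windows | arbitrary expirations | theorems |
|---|---|---|---|
| any function | exact (assumed) | exact | 1.2 |
| monotone, deterministic scheme | $1+\varepsilon$ (assumed) | $1+\varepsilon$ | 1.1 |
| monotone, deterministic | $\alpha$ (assumed) | $\alpha^{\Theta(\log T/\log\log T)}$ | 1.1, 1.3 |
| smooth | $1+\varepsilon$ [BO07] | $1+\varepsilon$ | 1.4 |
| monotone subadditive | $O(1)$ [KR22] | $\Theta(\log T/\log\log T)$ | 1.5, 1.6 |
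| submodular maximization, matching | $3+\varepsilon$ [ELVZ17, CMS13] | $O(1)$ | 1.7 |

*Table 1: Approximation factors when the space is polynomial in that of the starting algorithm and in $\log(T\Delta)$ and $1/\beta$. Each $\Theta$ refers to the hardest function in its class.*

Theorems 1.1 and 1.2 concern space only, and their update time may be exponential or worse. We leave open whether Theorem 1.1 extends to all randomized sliding-window algorithms.

### 1.2 Related Work and Models

**Asynchronous Streams and Correlated Aggregates.** Restricting a stream by a threshold on a second attribute has been studied under both names [TXB06, BT07, TW15]. The closest result is the reduction of Tirthapura and Woodruff [TW15]. It applies to aggregates that have mergeable sketches and satisfy certain growth conditions, such as frequency moments. Our lazily refined tree over timestamps comes from this line of work. Those algorithms merge the sketches of tree nodes, whereas ours never merge.

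**Items with Lifetimes.** Zhao et al. [ZSW+19] studied submodular maximization with arbitrary lifespans. Their algorithms with worst-case guarantees either use space proportional to the longest lifespan or store all active items. Their small-space heuristic copies a neighboring instance and ignores the items that the copy has missed. We use the same copying step, organized so that the resulting error is bounded. Moretti et al. [MPPP26] study $k$-center with known lifetimes.

**Other Ingredients.** Our ladders are related to the flip number of adversarially robust streaming [BJWY20], where independent copies also protect a sketch from adaptively chosen inputs. Feldman et al. [FMS+10] search over streams by Savitch's theorem to simulate order-invariant algorithms. Our lower bound combines a chain of indexing problems [CDK19] with nested intervals, in the spirit of [EHR12]. The threshold rule in Section 6 is that of [BMKK14].

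## 2 Technical Overview

**The Reduction.** A sliding-window histogram keeps instances for a few suffixes, and a deleted instance is never needed again. With arbitrary expirations, a new item can expire between two retained thresholds and force a new instance there. This instance has missed part of its input. Repeated deletions and re-creations could accumulate unbounded error.

We arrange the query times in a tree of height $h$. Each node tests whether the items that expire inside its interval are negligible *taken together*. If so, it deletes its descendants. The test includes everything those descendants had ignored, so their errors are replaced by a single error at the node. A query then pays once per level.

The nodes that fail the test at one level describe nested sets of items. We call such a sequence a *ladder*. A ladder can be replayed in sorted order as a sliding-window stream, with one bit encoded at each step. The sliding-window space therefore bounds the width of the tree.

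**The Lower Bound.** In each of $h$ rounds, the stream presents about $B$ candidates with different expiration times. It then confines all later expirations to the gap just before a random candidate's expiration. A small-memory algorithm knows almost nothing about that candidate, so it makes $h$ errors at the same query time.

**Greedy Algorithms.** To avoid paying once per level, we let a node ignore items only when it can exhibit comparable gain from items that remain active throughout its interval. These gains add up along a root path. The difficulty is now the space, because gains at different nodes are measured relative to different sets. An exchange argument shows that the branches leaving a path are individually small and have bounded total gain. Their squared gains then decrease geometrically.

## 3 Reducing Expiration Streams to Sliding Windows

### 3.1 The Expiration Tree

Let $B=\lceil T^{1/h}\rceil$, and consider the complete $B$-ary tree with leaves $1,\dots,B^h$. The leaves below a node $v$ form an interval $[a_v,b_v]$. An item $x$ is *certain* for $v$ if $E(x)>b_v$, and *pending* for $v$ if $a_v<E(x)\le b_v$. No item is pending for a leaf. We say that $u$ *precedes* $v$ if $b_u<a_v$. In that case, every item that is certain or pending for $v$ is certain for $u$.

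A stored node is either *open* or *closed*. The stored nodes are the root and the children of open nodes. Each stored node $v$ has two disjoint sets of items $L_v,A_v$, which the algorithm represents by sketches. Initially the root is closed and both of its sets are empty. The structure is parameterized by a *test* that accepts or rejects a pair $(L,A)$.

**Update Procedure.** When $x$ arrives, call Algorithm 1 at the root.

> **Algorithm 1:** $\mathrm{Update}(v,x)$
> 1. If $v$ is closed and is not a leaf, create its children, each closed and with the pair $(L_v,\emptyset)$.
> 2. If $x$ is certain for $v$, add it to $L_v$. If it is pending, add it to $A_v$.
> 3. If $v$ is a leaf or the test accepts $(L_v,A_v)$, close $v$ and delete its proper descendants.
> 4. Otherwise, open $v$ and call $\mathrm{Update}(u,x)$ for every child $u$.

**Answering Queries.** A query at time $t$ is answered from $L_v$, where $v$ is the unique closed node with $t\in[a_v,b_v]$. Expirations require no action.

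For the analysis, let $v_0,\dots,v_d=v$ be the path from the root. A node may be deleted and created again, and we always refer to its current copy. It has processed every item since its creation. For $j<d$, let *period $j$* consist of the items processed by $v_j$ but not by $v_{j+1}$. Period $d$ consists of the items processed by $v_d$. The periods partition the stream into consecutive, possibly empty, segments, and $v_j$ was closed at the end of period $j$.

**Lemma 3.1.** *We have $L_v\subseteq X_t$. Moreover, there are at most $h$ accepted pairs $(L^j,A^j)$, each with $L^j\subseteq L_v$, such that $L_v$ and the sets $A^j$ are pairwise disjoint and together contain $X_t$.*

*Proof.* Let $(L^j,A^j)$ be the pair of $v_j$ at the end of period $j$, and put $L^{-1}=\emptyset$. Then $A^j$ consists of the items of period $j$ that are pending for $v_j$. The set $L^j$ consists of $L^{j-1}$ and the items of period $j$ that are certain for $v_j$. This gives disjointness and $L^j\subseteq L^d=L_v$.

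Since $t\in[a_{v_j},b_{v_j}]$, every item certain for $v_j$ lies in $X_t$, and every item of $X_t$ is certain or pending for $v_j$. This proves both inclusions involving $X_t$. Finally, omit the indices with $A^j=\emptyset$. For each remaining index, $v_j$ is not a leaf and period $j$ is nonempty, so $v_j$ was closed because the test accepted $(L^j,A^j)$. ∎

Call a pair $(L,A)$ *$\gamma$-safe* if $f(L+A+C)\le\gamma f(L+C)$ whenever $|L|+|A|+|C|\le n$.

**Corollary 3.2.** *If $f$ is monotone and every accepted pair is $\gamma$-safe, with $\gamma\ge1$, then $f(L_v)\le f(X_t)\le\gamma^hf(L_v)$.*

*Proof.* By Lemma 3.1, $f(L_v)\le f(X_t)\le f(L_v+\sum_jA^j)$, and the last multiset has at most $n$ items. Remove the sets $A^j$ one at a time. What remains always contains $L^j$, so each removal loses a factor of at most $\gamma$. ∎

A *ladder* of length $m$ is a sequence of pairs $(L_1,A_1),\dots,(L_m,A_m)$ with $L_i+A_i\subseteq L_{i+1}$ for $i<m$ and $|L_m|+|A_m|\le n$.

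**Lemma 3.3.** *After each insertion, the pairs of the open nodes at any one depth, read from right to left, form a ladder of rejected pairs. If these ladders have length at most $m\ge1$, then $O(hBm)$ nodes are stored.*

*Proof.* Every stored node is visited in each update, so the current pair of an open node has been rejected. If $c$ is a child of $p$, then
$$L_p\subseteq L_c\qquad\text{and}\qquad L_c\cup A_c\subseteq L_p\cup A_p.$$
Indeed, both inclusions hold when $c$ is created, and every insertion preserves them.

We show by induction on depth that $L_v\cup A_v\subseteq L_u$ whenever $u$ precedes $v$ at the same depth. Siblings are created together with equal pairs, and every item later added at $v$ is also added to $L_u$. If $u$ and $v$ have different parents $p$ and $q$, then
$$L_v\cup A_v\subseteq L_q\cup A_q\subseteq L_p\subseteq L_u.$$
This proves the ladder property. There are thus at most $hm$ open nodes, each with $B$ children. ∎

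### 3.2 Ladders in Sliding Windows

**Lemma 3.4.** *Fix a ladder of length $m$ with all $A_i\ne\emptyset$, and multisets $C_1,\dots,C_m$ of size at most $n$. There are streams $P_y$ of $2n$ steps, for $y\in\{0,1\}^m$, and continuations $P'_1,\dots,P'_m$ with the following property. After $P_yP'_i$, the window of length $3n$ contains $L_i+C_i$ if $y_i=0$, and $L_i+A_i+C_i$ if $y_i=1$.*

*Proof.* The stream $P_y$ lists the blocks
$$A_m,\quad L_m-L_{m-1}-A_{m-1},\quad A_{m-1},\quad\dots,\quad L_2-L_1-A_1,\quad A_1,\quad L_1.$$
Block $A_i$ gets a slot of $2|A_i|$ steps. It occupies the first half if $y_i=0$ and the second half if $y_i=1$, and the other half is blank. The remaining blocks use one step per item. Pad the stream with blanks to $2n$ steps. The blocks after $A_i$ sum to $L_i$.

Let $s_i$ be the first step in the second half of slot $i$. The continuation $P'_i$ lists $C_i$ and then waits until step $s_i+3n-1\ge3n$. At that time the window begins at step $s_i$, as required. ∎

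**Proof of Theorem 1.1.** Let $\Lambda$ be the sliding-window algorithm.

First, a ladder in which no pair is $\alpha$-safe has length at most $S$. To see this, choose $C_i$ with $f(L_i+A_i+C_i)>\alpha f(L_i+C_i)$, which forces $A_i\neq\emptyset$. In Lemma 3.4, the output of $\Lambda$ after $P_yP'_i$ determines $y_i$. The $2^m$ streams $P_y$ therefore lead to distinct memory states, so $m\le S$.

Now run the expiration tree. A node stores two configurations of $\Lambda$, each consisting of memory and clock. One has been fed $L_v$ and the other $L_v\cup A_v$, in arrival order and without blanks. Nothing leaves their windows, because they run for at most $n$ steps. A new child receives two copies of its parent's first configuration.

Write $\Lambda(X;C)$ for the output after continuing the configuration for $X$ with the sequence $C$. The test accepts $(L,A)$ if
$$\Lambda(L\cup A;C)\le\alpha^2\Lambda(L;C)\quad\text{for all sequences $C$ with }|C|\le n-|L|-|A|.$$
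This condition depends only on the two stored configurations. An accepted pair is $\alpha^3$-safe, since
$$f(L+A+C)\le\alpha\Lambda(L\cup A;C)\le\alpha^3\Lambda(L;C)\le\alpha^3f(L+C).$$
A rejected pair is not $\alpha$-safe, since for some $C$,
$$f(L+A+C)\ge\Lambda(L\cup A;C)>\alpha^2\Lambda(L;C)\ge\alpha f(L+C).$$
By Lemma 3.3, we store $O(hBS)$ nodes of $O(S+\log T)$ bits each. By Corollary 3.2, the answer $\Lambda(L_v;\emptyset)$ is an $\alpha^{3h+1}$-approximation. ∎

The test also needs little working memory. Suppose $\Lambda$ is a Turing machine whose workspace, data points, and outputs fit in $S$ bits. A violating $C$ can be guessed item by item in space $O(S+\log n)$. By Savitch's theorem, the test runs in deterministic space $O((S+\log n)^2)$.

### 3.3 Exact Computation

**Proof of Theorem 1.2.** Keep a list $K$ of items in non-increasing order of expiration. Call $x\in K$ *redundant* if the set $L$ of its predecessors satisfies $f(L+x+C)=f(L+C)$ whenever $|L|+1+|C|\le n$. Insert each arriving item into $K$, and then delete redundant items one at a time until none remains. At time $t$, report $f(K\cap X_t)$.

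We maintain that, for every $t$ and every $C$ with $|X_t|+|C|\le n$,
$$f(X_t+C)=f((K\cap X_t)+C).$$
Inserting or deleting an item $x$ matters here only if $E(x)>t$. For an insertion, apply the old invariant to $C+x$. For a deletion, all predecessors of $x$ lie in $K\cap X_t$, so redundancy preserves the right-hand side. Taking $C=\emptyset$ proves correctness.

Suppose $K=(x_1,\dots,x_m)$ has no redundant item. The pairs $(\{x_1,\dots,x_{i-1}\},\{x_i\})$ form a ladder, and each has a multiset $C_i$ witnessing non-redundancy. Use Lemma 3.4: Alice runs the sliding-window algorithm on $P_y$ and sends its state to Bob, who appends $P'_i$ and recovers $y_i$ with probability $2/3$. This is the INDEXING problem, whose one-way communication complexity is $\Omega(m)$, even with public randomness [KNR99]. Hence $m=O(S)$. ∎

## 4 Smooth Histograms in Expiration Streams

### 4.1 Using a Randomized Algorithm

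The outcomes of the tests affect which items a node receives. We must therefore keep a sketch's input independent of its own randomness.

Amplify the insertion-only algorithm by taking the median of $O(\log T)$ runs. Let $\Lambda_0,\dots,\Lambda_h$ be versions of the amplified algorithm with independent sources of randomness. A node $v$ at depth $j$ stores the states of $\Lambda_j,\dots,\Lambda_h$ on $L_v$, and the states of $\Lambda_j$ on $A_v$ and on $L_v\cup A_v$. This takes $O(hS\log T)$ bits. Every state of a new child is either copied from its parent or started on the empty stream. Tests at depth $j<h$ use only $\Lambda_j$, and queries report $\Lambda_h(L_v)$.

**Lemma 4.1.** *With probability at least $1-1/T$, every estimate used by a test or a query is correct.*

*Proof.* Fix the stream and the randomness of $\Lambda_0,\dots,\Lambda_{j-1}$. This fixes all tests at depths less than $j$. It therefore fixes the creation times and the sets of all nodes of depth at most $j$. Each state of $\Lambda_j$ is then distributed as a run on a fixed sequence, since copying a state does not change its distribution.

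The complete tree has at most $2B^h=O(T^2)$ nodes, and there are $T$ steps. Amplifying to a sufficiently small failure probability $T^{-O(1)}$ and taking a union bound proves the lemma. ∎

We condition on this event, and abort if the space bound is ever exceeded. From now on we omit the subscript of $\Lambda$.

**Proof of Theorem 1.4.** Take $h=\lceil\log_2T\rceil$, so that $B=2$, and put $\alpha=1+\beta/4$. Accept $(L,A)$ if $\Lambda(L\cup A)\le\alpha^2\Lambda(L)$.

An accepted pair has $f(L)\ge\alpha^{-3}f(L+A)\ge(1-\beta)f(L+A)$. By smoothness it is $(1-\varepsilon/(2h))^{-1}$-safe. Corollary 3.2 gives
$$f(X_t)\ge\Lambda(L_v)\ge\alpha^{-1}(1-\varepsilon/(2h))^hf(X_t)\ge(1-\varepsilon)f(X_t).$$
A rejected pair has $f(L+A)>\alpha f(L)$, so a ladder of rejected pairs has length at most $1+\log_\alpha\Delta=O(\beta^{-1}\log\Delta)$. Lemma 3.3 gives the space bound. ∎

**Proof of Theorem 1.5.** Accept $(L,A)$ if $\Lambda(A)\le2\alpha\Lambda(L)$. An accepted pair has $f(A)\le2\alpha^2f(L)$. By Lemma 3.1 and subadditivity,
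$$f(L_v)\le f(X_t)\le f(L_v)+\sum_jf(A^j)\le(1+2\alpha^2h)f(L_v).$$
Thus $\Lambda(L_v)$ is a $3\alpha^3h$-approximation. A rejected pair has $f(L+A)\ge f(A)>2f(L)$, so a ladder of rejected pairs has length at most $1+\log_2\Delta$. Lemma 3.3 gives the space bound. ∎

### 4.2 Implications

**Submodular Statistics.** Every non-negative monotone submodular function is $(\varepsilon,\varepsilon)$-smooth, because $f(L+A+C)-f(L+C)\le f(L+A)-f(L)$. Theorem 1.4 therefore transfers any insertion-only approximation scheme for the value of such a function, for example the volume of a union of shapes.

**Relative-Error Matrix Sketching.** Blank et al. left open how to preserve $\|Mz\|_2$ up to relative error for all $z$, where $M$ is the matrix of active rows. Suppose the rows are in $\mathbb Z^d$, with entries of absolute value at most $\Delta$. Take $h=\lceil\log_2T\rceil$, store the Gram matrices $G_L,G_A$ exactly, and accept if $G_A\preceq(\varepsilon/h)G_L$. Lemma 3.1 gives
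$$G_{L_v}\preceq G_{X_t}\preceq(1+\varepsilon)G_{L_v}.$$
For a rejected pair, adding $G_A$ to $G_L$ either increases the rank or multiplies the product of the nonzero eigenvalues by more than $1+\varepsilon/h$. This product is an integer in $[1,(nd\Delta^2)^d]$, and it cannot decrease while the rank stays fixed. Ladders of rejected pairs thus have length $O(d^2h\varepsilon^{-1}\log(nd\Delta))$. The algorithm is deterministic and uses $\mathrm{poly}(d,1/\varepsilon,\log(T\Delta))$ bits.

## 5 Lower Bounds in Expiration Streams

### 5.1 The Hard Distributions

Let $T=2B^h$. A *word* is a sequence $\sigma$ of at most $h$ digits from $[B-1]$. Put $\mathrm{val}(\sigma)=\sum_j\sigma_jB^{h-j}$. The *parent* $\sigma^-$ of a nonempty word is obtained by deleting its last digit. The data points are the nonempty words.

For $z\in\{0,1\}$, define a distribution $\mathcal D_z$ as follows. Choose a uniformly random word $\pi$ of length $h$. Independently for each $j\in[h]$, choose $y^j\in\{0,1\}^{B-1}$ uniformly subject to $y^j_{\pi_j}=z$. The stream has $h$ rounds of $B$ steps. If $y^j_i=1$, step $i$ of round $j$ inserts
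$$\sigma=\pi_1\cdots\pi_{j-1}i,\qquad\text{with}\qquad E(\sigma)=hB+\mathrm{val}(\sigma)+B^{h-j}.$$
All other steps are blank. The query occurs at time $hB+\mathrm{val}(\pi)$. All these times are at most $hB+B^h\le T$. Since
$$\mathrm{val}(\pi_1\cdots\pi_j)\le\mathrm{val}(\pi)<\mathrm{val}(\pi_1\cdots\pi_j)+B^{h-j},\tag{1}$$
a word inserted in round $j$ is active at the query exactly when its last digit is at least $\pi_j$.

**Lemma 5.1.** *An algorithm that outputs $z$ on $\mathcal D_z$ with probability at least $2/3$, for both values of $z$, uses at least $(B-1)/(13h^2)$ bits.*

*Proof.* Suppose it uses $s$ bits. Let $\mathcal H_j$ be the hybrid distribution in which the prescribed bit is $1$ in the first $j$ rounds and $0$ afterwards. Then $\mathcal H_0=\mathcal D_0$ and $\mathcal H_h=\mathcal D_1$.

To compare $\mathcal H_{j-1}$ with $\mathcal H_j$, fix the algorithm's randomness and all $\pi_k,y^k$ with $k<j$. The memory after round $j$ is then a function $M(y^j)$. For uniformly random $y$, let $d_i$ be the total variation distance between the laws of $M(y)$ given $y_i=0$ and given $y_i=1$. In both hybrids, the rest of the stream and the query time are generated in the same way from $\pi_j$ and fresh randomness. The probabilities of outputting $1$ therefore differ by at most the average of the $d_i$.

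Each of the two conditional laws is at distance $d_i/2$ from the law of $M(y)$. Pinsker's inequality gives $I(M(y);y_i)\ge d_i^2/2$, measured in nats. Since the bits of $y$ are independent,
$$\sum_i d_i^2/2\le\sum_iI(M(y);y_i)\le I(M(y);y)\le s\ln2.$$
The average of the $d_i$ is thus at most $\sqrt{2s\ln2/(B-1)}$. Averaging over the fixed choices and summing over $j$ gives $1/3\le h\sqrt{2s\ln2/(B-1)}$. The claim follows because $18\ln2<13$. ∎

### 5.2 Interval Selection

**Proof of Theorem 1.6.** Replace each word $\sigma$ by the closed interval $[\mathrm{val}(\sigma^-)+1,\mathrm{val}(\sigma)]$. It is nonempty because all digits are positive.

Under $\mathcal D_1$, all $h$ nonempty prefixes of $\pi$ are active, and their intervals are pairwise disjoint. Under $\mathcal D_0$, an active word $\sigma$ of length $j$ has last digit greater than $\pi_j$. By (1), $\mathrm{val}(\sigma^-)\le\mathrm{val}(\pi)<\mathrm{val}(\sigma)$. All active intervals then contain $\mathrm{val}(\pi)+1$, so the optimum is at most $1$. Any factor less than $h$ distinguishes the two cases, and Lemma 5.1 applies.

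For a general horizon $T$ and space $\log^cT$, take $B=\lceil\log^{c+3}T\rceil$ and the largest $h$ with $2B^h\le T$. This forces a factor of $\Omega(\log T/\log\log T)$. Conversely, Cabello and Pérez-Lantero [CP15] give a randomized insertion-only $(2+\varepsilon)$-approximation in $O(\varepsilon^{-5}\log^6T)$ words for endpoints in $[T]$. Apply Theorem 1.5 to it with $h=\lceil\log T/\log\log T\rceil$. ∎

### 5.3 Optimality of the General Reduction

Call a multiset $X$ of words *aligned* if, of any two parents of its words, one is a prefix of the other. In that case let $p(X)$ be the longest parent, or the empty word if $X=\emptyset$. A level $j\le|p(X)|$ is *good* if $X$ contains a word of length $j$ whose last digit is at most $p(X)_j$. Define $\ell(X)$ to be the number of good levels if $X$ is aligned, and $h$ otherwise. The *signature* of $X$ is $p(X)$ together with the set of good levels, or $\bot$ if $X$ is not aligned.

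As an aligned set grows, $p(X)$ can only be extended and good levels stay good. Once alignment is lost, it is never regained. Hence $\ell$ is monotone. Along an increasing chain of multisets, the signature takes at most $2h$ values and never returns to an earlier one.

**Lemma 5.2.** *If $X$ and $X'$ have the same signature, then $|\ell(X+C)-\ell(X'+C)|\le1$ for every $C$.*

*Proof.* This is clear for the signature $\bot$. Otherwise let $p=p(X)=p(X')$. Whether $X+C$ is aligned, and its longest parent if it is, depend only on $p$ and $C$. So assume both unions are aligned. A level $j\le|p|$ is good in $X+C$ exactly when it is good in $X$ or a word of $C$ makes it good. The two unions therefore agree on these levels. They also agree on levels $j>|p|+1$, where $X$ and $X'$ have no words. Only level $|p|+1$ can differ. ∎

**Proof of Theorem 1.3.** Let $f=\alpha^\ell$. At the query, $\ell=h-1$ under $\mathcal D_1$ and $\ell=0$ under $\mathcal D_0$. Lemma 5.1 gives the lower bound.

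For the upper bound, summarize $X$ by its alignment flag, the word $p(X)$, and the smallest last digit among its words of each length. This takes $O(\log T)$ bits, can be updated on insertion, and determines the signature.

Maintain a list of *checkpoint* items. Each stores its expiration time and the summary of the suffix of the stream that begins with it. Every new item becomes a checkpoint. Whenever three consecutive checkpoints have the same signature, delete the middle one. At most $4h$ checkpoints remain, including the first and the latest item. Two consecutive checkpoints either are adjacent items or had equal signatures when they became consecutive. In the second case, Lemma 5.2 shows that their values of $\ell$ differ by at most $1$ from then on.

Under consistent expirations, the active set is a suffix. If the latest item has expired, report $f(\emptyset)$. Otherwise, report $f$ on the suffix of the first active checkpoint. This suffix is the whole active set unless the preceding checkpoint exists and is not adjacent. In that case the active set lies between their two suffixes, so the answer is an $\alpha$-approximation. ∎

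## 6 Greedy Algorithms in Expiration Streams

Let $g$ be a monotone submodular function on sets of items, with $g(\emptyset)=0$ and $g\le W$. We apply $g$ to a sequence through its underlying set, write concatenation by juxtaposition, and put $g(Y\mid Q)=g(QY)-g(Q)$. A sequence is *$\mu$-greedy over $Q$* if each of its items has marginal gain at least $\mu$ over $Q$ and the preceding items.

**Proposition 6.1.** *Let $0<\lambda\le W$ and $0<\eta\le1/2$, and put $\lambda'=(1-\eta)\lambda$ and $\kappa=42/\eta^2$. A deterministic polynomial-time algorithm storing $O((W/\lambda)\log^2T)$ items can report, at any time, a sequence $Q$ of possibly expired items and a sequence $R$ of active items such that:*

1. *$g(x\mid Q)<\lambda$ for every active item $x$;*
2. *$R$ is $\lambda'$-greedy over $\emptyset$, and $g(Q)\le W/4+(\kappa+1)g(R)$.*

### 6.1 Algorithm Description

Use the binary tree of Section 3.1 with $h=\lceil\log_2T\rceil$, and put $\theta=W/(4(h+1))$. In place of $(L_v,A_v)$, a node has three sequences:

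- a *base* $Q_v$, fixed when $v$ is created;
- a sequence $Y_v$ that is $\lambda$-greedy over $Q_v$;
- a *witness* $Z_v$, consisting of items certain for $v$.

Write $y_v=g(Y_v\mid Q_v)$. Initially the root is closed and its sequences are empty. When $x$ arrives, let the *pool* $P$ consist of $x$ and all currently stored items. Call Algorithm 2 at the root, keeping $P$ fixed during the update.

> **Algorithm 2:** $\mathrm{GreedyUpdate}(v,x)$
> 1. If $v$ is closed and is not a leaf, create its two children. Each is closed, has base $Q_vY_vZ_v$, and has its other sequences empty.
> 2. If $E(x)>a_v$ and $g(x\mid Q_vY_v)\ge\lambda$, append $x$ to $Y_v$.
> 3. Start with $Z$ empty. If $y_v>\theta$, scan the items of $P$ that are certain for $v$. Append each item whose gain over $Q_vZ$ is at least $\lambda'$, stopping as soon as $g(Z\mid Q_v)\ge y_v/\kappa$.
> 4. If $y_v\le\theta$ or $g(Z\mid Q_v)\ge y_v/\kappa$, set $Z_v=Z$, close $v$, and delete its proper descendants.
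> 5. Otherwise, open $v$ and recurse on both children.

An open node keeps its last witness. The base of its children is therefore $Q_v$, followed by a prefix of $Y_v$, followed by $Z_v$. It suffices to store $Y_v$, $Z_v$, and the length of that prefix.

A leaf always closes. Indeed, all items of its sequence $Y_v$ are certain and lie in $P$. If the scan ran to completion, each would have gain less than $\lambda'$ over $Q_vZ$. This gives $g(Z\mid Q_v)\ge y_v-\lambda'|Y_v|\ge\eta y_v\ge y_v/\kappa$.

### 6.2 Storage Size

Consider the structure just after an update. Every item stored at this point belongs to that update's pool. For a stored node $v$, define
$$s_v=\max\{g(Q_cY_c)-g(Q_v): c\text{ is stored and lies in the subtree of }v\}.$$
Then $y_v\le s_v\le W$. For every stored descendant $c$ of $v$, both $s_c$ and $g(Q_c)-g(Q_v)$ are at most $s_v$.

**Lemma 6.2.** *For every stored node $v$, there is a set $D\subseteq P$ of items with expiration greater than $a_v$ such that $g(D\mid Q_v)\ge\max\{s_v/3,\lambda|D|\}$.*

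*Proof.* Let $c$ attain $s_v$. In the sequence $Q_cY_c$, call an entry after the prefix $Q_v$ *strong* if its gain over all preceding entries is at least $\lambda$. Let $D$ consist of the strong entries. They come from the sequences of nodes in the subtree of $v$, so their expirations exceed $a_v$.

The part after $Q_v$ is a concatenation of blocks $YZ$, each appended to some base $Q$, where the last $Z$ is empty. Fix a block and put $y=g(Y\mid Q)$. All entries of $Y$ are strong, and together they contribute $y$. If $Z$ is nonempty, then $y>0$, so $Y$ is nonempty and $y\ge\lambda$. By the stopping rule and submodularity, the entries of $Z$ other than the last contribute at most $y/\kappa$. The last is either strong or contributes less than $\lambda\le y$. The entries that are not strong thus contribute at most $2y$.

Strong entries therefore contribute at least $s_v/3$ in total, and at least $\lambda$ each. Deleting the other entries after $Q_v$ can only increase their gains. ∎

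Put $\rho=\eta\kappa/3=14/\eta$.

**Lemma 6.3.** *Let $v$ be stored, and let $u$ be an open node that precedes $v$ and descends from the parent of $v$. Then*
$$s_v\le\frac{s_u}{\rho}+\frac3\eta\bigl(g(Q_u)-g(Q_v)\bigr).$$

*Proof.* Siblings have the same base, so $Q_v$ is a prefix of $Q_u$. Take $D$ from Lemma 6.2. Its items lie in $P$ and are certain for $u$. Since $u$ is open, its scan ran to completion and produced a sequence $Z$ with $g(Z\mid Q_u)<y_u/\kappa$. Every item of $D$ has gain less than $\lambda'$ over $Q_uZ$. Hence
$$g(Q_v)+g(D\mid Q_v)\le g(Q_uZ)+\lambda'|D|\le g(Q_u)+y_u/\kappa+(1-\eta)g(D\mid Q_v).$$
Rearrange, and use $g(D\mid Q_v)\ge s_v/3$ and $y_u\le s_u$. ∎

**Lemma 6.4.** *The algorithm stores $O(h^2W/\lambda)$ items and nodes.*

*Proof.* Call an open node a *head* if it is the root or has an open left sibling. From each head, repeatedly move to the leftmost open child while one exists. The resulting paths partition the open nodes.

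Fix a head $u$. Let $v_1,\dots,v_r$ be the heads whose parents lie on its path, from top to bottom. The left sibling of $v_i$ lies on this path and has the same base as $v_i$. Lemma 6.3 therefore gives
$$s_{v_i}\le s_u/\rho.\tag{2}$$
For $i<r$, the open node $v_{i+1}$ descends from the left sibling of $v_i$. A second application of the lemma gives
$$s_{v_i}\le s_{v_{i+1}}/\rho+(3/\eta)\bigl(g(Q_{v_{i+1}})-g(Q_{v_i})\bigr).\tag{3}$$
Sum (3) over $i<r$ and add (2) for $i=r$. The differences telescope to at most $s_u$, so
$$(1-1/\rho)\sum_is_{v_i}\le(1/\rho+3/\eta)s_u.$$
Since $\rho\ge2$, we get $\sum_is_{v_i}\le7s_u/\eta$. Combining this with (2),
$$\sum_is_{v_i}^2\le\frac{7}{\eta\rho}s_u^2=\frac{s_u^2}{2}.$$
The sum of squares thus at least halves from each generation of heads to the next, and $\sum_{\text{heads }u}s_u^2\le2W^2$. Every head has $s_u\ge y_u>\theta$, so
$$\sum_{\text{heads }u}s_u\le2W^2/\theta=8(h+1)W.$$

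The nodes on the path of a head $u$ have at most $2h$ children, and each such child $c$ has $y_c\le s_u$. Every stored node other than the root is such a child. Hence $\sum_vy_v=O(h^2W)$.

Finally, $|Y_v|\le y_v/\lambda$. Since $y_v$ never decreases, a nonempty witness satisfies $|Z_v|\le1+y_v/(\kappa\lambda')\le2y_v/\lambda$. This bounds the number of items. It also bounds the number of nodes, because every open node has $Y_v\ne\emptyset$. ∎

### 6.3 Correctness

**Proof of Proposition 6.1.** Lemma 6.4 gives the space bound, and an update scans the pool at most once per visited node.

For a query at time $t$, define the path $v_0,\dots,v_d$ and its periods as in Section 3.1. Let $Y^j,Z^j$ be the sequences of $v_j$ at the end of period $j$, and let $y^j,z^j$ be their respective gains over $Q_{v_j}$. Report
$$Q=Y^0Z^0\cdots Y^dZ^d\qquad\text{and}\qquad R=Z^0\cdots Z^d.$$

An active item $x$ from period $j$ has $E(x)>t\ge a_{v_j}$. It was either appended to $Y^j$ or had gain less than $\lambda$ over a subset of $Q$. This proves the first claim.

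The items of $Z^j$ are certain for $v_j$, so they are active. The sequence $Z^j$ is $\lambda'$-greedy over $Q_{v_j}$, which contains $Z^0\cdots Z^{j-1}$. By submodularity, $R$ is $\lambda'$-greedy over $\emptyset$ and $g(R)\ge\sum_jz^j$. Since $v_j$ was closed at the end of its period, $y^j\le\theta+\kappa z^j$. Therefore
$$g(Q)\le\sum_j(y^j+z^j)\le(h+1)\theta+(\kappa+1)g(R)=W/4+(\kappa+1)g(R).\qquad∎$$

### 6.4 Submodular Maximization and Matching

**Proof of Theorem 1.7.** For submodular maximization, run Proposition 6.1 for every power of two $W\in[1,k\Delta]$, with $g=\min\{F,W\}$, $\lambda=W/(2k)$, and $\eta=1/2$. Truncation preserves monotonicity and submodularity. Each run stores $O(k\log^2T)$ items. At a query, cut each sequence $R$ to its first $k$ items and return the best one.

Suppose the active set is nonempty, let $O$ be optimal, and consider the run with $W\le F(O)<2W$. The first claim of the proposition gives $g(Q)\ge g(O)-k\lambda=W/2$. The second then gives $g(R)\ge W/(4(\kappa+1))$. If $|R|>k$, its first $k$ items already have value at least $k\lambda'=W/4$. In either case, the returned value is at least $F(O)/(8(\kappa+1))$.

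For matching, let $V(X)$ be the set of endpoints of the edges in $X$. Run Proposition 6.1 for every power of two $W\in[4,|V|]$, with $g(X)=\min\{|V(X)|,W\}$, $\lambda=2$, and $\eta=1/4$. The total space is $O(|V|\log^2T)$. Each sequence $R$ is $3/2$-greedy, so each of its edges covers two new vertices, and $R$ is a matching. We also keep the edge that expires last, which suffices if the optimum is less than $4$. Return the largest of these matchings that is active.

If a maximum matching $O$ has at least $4$ edges, consider the run with $W\le|O|<2W$. Suppose $g(Q)<W/2$. Then adding one edge to $Q$ is unaffected by the truncation, so the first claim says that every active edge meets $V(Q)$. This gives $|O|\le|V(Q)|<W/2$, a contradiction. Hence $g(Q)\ge W/2$, and
$$|R|\ge g(R)/2\ge W/(8(\kappa+1))\ge|O|/(16(\kappa+1)).\qquad∎$$
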